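\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\title[Averaged cutoffs and recurrence of fractional powers]
{Averaged Cutoffs and Recurrence of Fractional Powers of the
Laplace--Beltrami Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Let \(V(o,r)\) be the volume of the ball of radius \(r\) about a point \(o\)
of a complete connected Riemannian manifold, and let \(0<\alpha<2\).
Answering a question of Grigor'yan, Cheng recently showed that the process
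generated by \(-(-\Delta)^{\alpha/2}\) is recurrent whenever
\[
 \int^\infty\frac{dt}{V(o,t^{1/\alpha})}=\infty.
\]
We give a short proof that takes place on the manifold itself.  We average
the functions \((1-d(o,\cdot)/r)_+\) over \(r\) with weight
\(r^{\alpha-1}/V(o,r)\).  By the spectral theorem and the Cauchy--Schwarz
inequality, the fractional energy of the average is at most
\(\pi/\sin(\pi\alpha/2)\) divided by the total weight.  No extension
variable, trace inequality, or dyadic decomposition is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let \(M\) be a Riemannian manifold that is connected, geodesically complete,
and without boundary.  Write \(d\) for its distance, \(\mu\) for its volume
measure, and \(A=-\Delta\geq0\) for its Laplace--Beltrami operator.  For a
fixed point \(o\in M\), set
\[
 B(o,r)=\{x\in M:d(o,x)<r\},\qquad V(o,r)=\mu(B(o,r)).
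\]
For \(0<\alpha<2\), the \emph{\(\alpha\)-process} is Brownian motion on
\(M\) run with an independent \(\alpha/2\)-stable clock.  Its generator is
\(-A^{\alpha/2}\).

Problem~26 of Grigor'yan's survey \cite{Grigoryan1999} asks whether the
condition
\begin{equation}
 \int^\infty\frac{dt}{V(o,t^{1/\alpha})}=\infty
 \label{eq:volume-condition}
\end{equation}
is by itself enough to make the \(\alpha\)-process recurrent.  The survey
settles two cases: growth \(V(o,r)\leq Cr^\alpha\) at infinity
(Theorem~16.2), and manifolds with a relative Faber--Krahn inequality, on
which \eqref{eq:volume-condition} is also necessary (Theorem~16.3).  Criteria
for subordinated processes under other hypotheses were found by McGillivray
\cite{McGillivray1997} and {\^O}kura \cite{Okura2002}.

Cheng \cite{Cheng2026} solved the problem in full, and his is the only
earlier proof known to us.  It passes to \(M\times(0,\infty)\) with the
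extension weight \(y^{1-\alpha}\); compare \cite{StingaTorrea2010}.  A trace
inequality for Hilbert-space-valued paths is proved and summed over dyadic
spectral bands.  Cutoffs are then built on dyadic annuli of the product, and
their regularity as \(L^2\)-valued paths is verified.  The extension method
is taken further in \cite{Cheng2026LE}, for fractional Lane--Emden
inequalities.

Our purpose is to prove Cheng's theorem without these steps.  Put
\(s=\alpha/2\).  The Dirichlet form of the \(\alpha\)-process is
\[
 \cE_s(u,u)=\|A^{s/2}u\|_2^2,\qquad \cD(\cE_s)=\cD(A^{s/2}).
\]

\begin{theorem}[Cheng \cite{Cheng2026}]
\label{thm:main}
Suppose that \(M\) is a connected, geodesically complete Riemannian manifold
without boundary, and that \eqref{eq:volume-condition} holds for some
\(o\in M\) and \(0<\alpha<2\).  Then the \(\alpha\)-process is recurrent.
That is, with \(s=\alpha/2\), there are \(u_j\in\cD(\cE_s)\) with
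\(0\leq u_j\leq1\), \(u_j\to1\) almost everywhere, and
\(\cE_s(u_j,u_j)\to0\).
\end{theorem}

The proof starts from the tent function \(\varphi_r=(1-d(o,\cdot)/r)_+\),
whose squared norm for the operator \(1+r^2A\) is at most \(2V(o,r)\).  By
Cauchy--Schwarz, this gives a lower bound for the resolvent
\((1+r^2A)^{-1}\).  Integrating the resolvent against \(r^{2s-1}\,dr\)
produces a multiple of \(A^{-s}\), and integrating the lower bound produces
the integral in \eqref{eq:volume-condition}.  By duality, the resulting
inequality bounds the fractional energy of an average of tents.

The tools are classical; what we add is their combination for this problem.
The resolvent formula for fractional powers is the one used by Balakrishnan
\cite{Balakrishnan1960}.  Estimating an intermediate norm by writing a
function as an average over scales is the method of means of Lions and
Peetre \cite{LionsPeetre1964}, which here takes the place of the method of
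traces.  Weighting each scale by the reciprocal of its cost is the usual
device in capacity estimates, as in \cite{Sturm1995} and \cite{Cheng2026}.
Test functions were used by Coulhon and Grigor'yan
\cite{CoulhonGrigoryan1997} to bound the heat kernel from below in terms of
volume, and radial cutoffs are used in \cite{GuHaoHuangSun2026} to bound
\(\lambda\)-capacities on graphs.

Section~\ref{sec:preliminaries} lists the standard facts we need.
Section~\ref{sec:resolvent} contains the resolvent estimate.  In
Section~\ref{sec:recurrence} we average the tents, deduce
Theorem~\ref{thm:main}, and note some consequences of the argument.

\section{Analytic and probabilistic framework}
\label{sec:preliminaries}

\subsection{The Laplacian and its spectral measures}

Let \(H\) be the real space \(L^2(M,\mu)\), with inner product
\(\langle\cdot,\cdot\rangle\) and norm \(\|\cdot\|_2\).  Balls are relatively
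compact by the Hopf--Rinow theorem, so \(0<V(o,r)<\infty\) for all \(r>0\).
The self-adjoint operator \(A\) is defined by closing the Dirichlet integral
on \(C_c^\infty(M)\).  In particular, every compactly supported Lipschitz
function \(\varphi\) satisfies
\begin{equation}
 \varphi\in\cD(A^{1/2}),\qquad
 \|A^{1/2}\varphi\|_2^2=\int_M|\nabla\varphi|^2\,d\mu.
 \label{eq:dirichlet-integral}
\end{equation}
For \(f\in H\), let \(\nu_f\) be the spectral measure of \(f\) with respect
to \(A\).  It is a measure on \([0,\infty)\) of mass \(\|f\|_2^2\).  For a
real Borel function \(F\) and \(f\in\cD(F(A))\), the spectral theorem gives
\begin{equation}
 d\nu_{F(A)f}=F^2\,d\nu_f,\qquad
 \|F(A)f\|_2^2=\int_{[0,\infty)}F(\lambda)^2\,d\nu_f(\lambda).
 \label{eq:spectral-calculus}
\end{equation}

\subsection{The process and the meaning of recurrence}

An \(s\)-stable subordinator \((S_t)\) has Laplace transform
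\(\mathbb E\,e^{-\lambda S_t}=e^{-t\lambda^s}\).  The transition semigroup
\((\mathsf P_t)\) of the \(\alpha\)-process therefore acts on \(H\) as
\(\mathbb E\,e^{-S_tA}=e^{-tA^s}\), and its Dirichlet form is \(\cE_s\).  For
measurable \(f\geq0\), let \(Gf=\int_0^\infty\mathsf P_tf\,dt\) be the Green
potential of \(f\).  We adopt the same definition of recurrence as
\cite{Cheng2026}.

\begin{definition}
\label{def:recurrence}
The \(\alpha\)-process is \emph{recurrent} if some sequence \((u_j)\) in
\(\cD(\cE_s)\) satisfies \(0\leq u_j\leq1\), \(u_j\to1\) almost everywhere,
and \(\cE_s(u_j,u_j)\to0\).
\end{definition}

By \cite[Theorem~1.6.3]{FOT2011}, this is equivalent to the requirement that
\(Gf\in\{0,\infty\}\) almost everywhere for each nonnegative
\(f\in L^1(M,\mu)\).  Our proofs do not use this equivalence.

Finally, define
\[
 w(r)=\frac{r^{2s-1}}{V(o,r)},\qquad r>0.
\]
This function is positive, Borel, and bounded on compact subsets of
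\((0,\infty)\).  After the substitution \(t=r^{2s}\), condition
\eqref{eq:volume-condition} reads
\begin{equation}
 \int_a^\infty w(r)\,dr=\infty\qquad\text{for every }a>0.
 \label{eq:radial-condition}
\end{equation}

\section{A weighted resolvent estimate}
\label{sec:resolvent}

For \(r>0\), put
\[
 \varphi_r(x)=\Bigl(1-\frac{d(o,x)}{r}\Bigr)_+.
\]
This function takes values in \([0,1]\), is \(1/r\)-Lipschitz, and vanishes
off \(B(o,r)\).  Hence \eqref{eq:dirichlet-integral} gives
\begin{equation}
 \|(1+r^2A)^{1/2}\varphi_r\|_2^2
 =\int_M\bigl(\varphi_r^2+r^2|\nabla\varphi_r|^2\bigr)\,d\mu
 \leq2V(o,r).
 \label{eq:tent}
\end{equation}
This is the only geometric estimate in the proof.

We use the convention \(0^{-s}=\infty\).  For every \(\lambda\geq0\),
\begin{equation}
 2\int_0^\infty\frac{r^{2s-1}}{1+r^2\lambda}\,dr=C_s\lambda^{-s},
 \qquad
 C_s=\int_0^\infty\frac{t^{s-1}}{1+t}\,dt=\frac{\pi}{\sin\pi s}.
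 \label{eq:scalar}
\end{equation}
For \(\lambda>0\) this follows by putting \(t=r^2\lambda\), and for
\(\lambda=0\) both sides are infinite.

\begin{lemma}
\label{lem:resolvent}
Every \(f\in H\) satisfies
\begin{equation}
 \int_0^\infty\langle\varphi_r,f\rangle^2\,w(r)\,dr
 \leq C_s\int_{[0,\infty)}\lambda^{-s}\,d\nu_f(\lambda).
 \label{eq:resolvent}
\end{equation}
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, \eqref{eq:tent}, and \eqref{eq:spectral-calculus},
\begin{align*}
 \langle\varphi_r,f\rangle^2
 &=\bigl\langle(1+r^2A)^{1/2}\varphi_r,\,(1+r^2A)^{-1/2}f\bigr\rangle^2\\
 &\leq2V(o,r)\int_{[0,\infty)}\frac{d\nu_f(\lambda)}{1+r^2\lambda}.
\end{align*}
Multiply by \(w(r)\), which cancels the factor \(V(o,r)\), and integrate in
\(r\).  Tonelli's theorem and \eqref{eq:scalar} give \eqref{eq:resolvent}.
\end{proof}

\section{Proof of recurrence and consequences}
\label{sec:recurrence}

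For \(0<a<b<\infty\), define
\[
 I_{a,b}=\int_a^bw(r)\,dr,\qquad
 u_{a,b}(x)=\frac1{I_{a,b}}\int_a^b\varphi_r(x)\,w(r)\,dr.
\]
As an average of tents with radii in \([a,b]\), the function \(u_{a,b}\) is
continuous and satisfies
\begin{equation}
 0\leq\varphi_a\leq u_{a,b}\leq\varphi_b\leq1.
 \label{eq:sandwich}
\end{equation}
In particular, it belongs to \(H\).

\begin{lemma}
\label{lem:energy}
We have \(u_{a,b}\in\cD(\cE_s)\) and
\(\cE_s(u_{a,b},u_{a,b})\leq C_s/I_{a,b}\).
\end{lemma}

\begin{proof}
Take \(h\in\cD(A^{s/2})\) and put \(f=A^{s/2}h\).  Then
\(d\nu_f=\lambda^s\,d\nu_h\), so \(\nu_f\) has no mass at \(0\), and the
right side of \eqref{eq:resolvent} is at most \(C_s\|h\|_2^2\).  By Fubini's
theorem, \(\langle u_{a,b},f\rangle\) is the mean of
\(\langle\varphi_r,f\rangle\) under the probability measure
\(w(r)\,dr/I_{a,b}\) on \([a,b]\).  Cauchy--Schwarz and
Lemma~\ref{lem:resolvent} therefore give
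\[
 \langle u_{a,b},A^{s/2}h\rangle^2
 \leq\frac1{I_{a,b}}\int_a^b\langle\varphi_r,f\rangle^2\,w(r)\,dr
 \leq\frac{C_s}{I_{a,b}}\,\|h\|_2^2.
\]
Since \(h\) is arbitrary and \(A^{s/2}\) is self-adjoint, it follows that
\(u_{a,b}\in\cD(A^{s/2})\) and \(\|A^{s/2}u_{a,b}\|_2^2\leq C_s/I_{a,b}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each integer \(j\geq1\), use \eqref{eq:radial-condition} to choose
\(b_j>j\) with \(I_{j,b_j}\geq j\), and let \(u_j=u_{j,b_j}\).  By
\eqref{eq:sandwich}, \(0\leq\varphi_j\leq u_j\leq1\), so \(u_j\to1\) at every
point.  By Lemma~\ref{lem:energy}, \(u_j\in\cD(\cE_s)\) and
\(\cE_s(u_j,u_j)\leq C_s/j\to0\).
\end{proof}

Divergence of the Green potential can also be read off from
Lemma~\ref{lem:resolvent}, without any averaging.

\begin{corollary}
\label{cor:green}
If \eqref{eq:volume-condition} holds and \(f\geq0\) is measurable, then
\(Gf=\infty\) almost everywhere on \(\{f>0\}\).
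\end{corollary}

\begin{proof}
Otherwise there are an integer \(n\geq1\) and a bounded set \(K\) of positive
measure on which \(f\geq1/n\) and \(Gf\leq n\).  Then
\(G\mathbf1_K\leq nGf\leq n^2\) on \(K\), and so
\[
 \int_{[0,\infty)}\lambda^{-s}\,d\nu_{\mathbf1_K}(\lambda)
 =\int_0^\infty\langle e^{-tA^s}\mathbf1_K,\mathbf1_K\rangle\,dt
 =\int_KG\mathbf1_K\,d\mu<\infty.
\]
However, \(\langle\varphi_r,\mathbf1_K\rangle\geq\mu(K)/2\) for all large
\(r\).  By \eqref{eq:radial-condition}, the left side of
\eqref{eq:resolvent} is infinite for the function \(\mathbf1_K\), a
contradiction.
\end{proof}

The cutoffs in \cite{Cheng2026} have the extra property of being equal to
\(1\) on large balls.  To obtain it here, replace \(\varphi_r\) by
\(\min\{1,2\varphi_r\}\).  The constant \(2\) in \eqref{eq:tent} becomes
\(5\).  The resulting average equals \(1\) on \(B(o,a/2)\), vanishes off
\(B(o,b)\), and has fractional energy at most
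\[
 \frac{5\pi}{2\sin(\pi\alpha/2)}
 \left(\int_a^b\frac{r^{\alpha-1}}{V(o,r)}\,dr\right)^{-1}.
\]

The proof also applies to a connected, locally finite graph with positive
symmetric edge weights \(c_{xz}\).  Take \(\mu(x)=\sum_zc_{xz}\), let \(d\)
be the graph distance, and let \(A\) be the normalized Laplacian.  Along an
edge, \(\varphi_r\) changes by at most \(1/r\), and it does not change unless
the edge has an endpoint in \(B(o,r)\).  Thus
\(\|A^{1/2}\varphi_r\|_2^2\leq r^{-2}V(o,r)\), which gives the bound in
\eqref{eq:tent}.  The rest of the argument is unchanged, so
\eqref{eq:volume-condition} implies recurrence of \(\cE_s\) on such graphs
as well.

\end{document}
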